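# An anti-Ramsey Corrádi–Hajnal Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every large $n$ and every $2\le k\le n/3$, how many colours an edge-colouring of $K_n$ can use without creating a rainbow copy of $k$ vertex-disjoint triangles.

The answer was known for $k$ up to about $2n/9$ and for $k=n/3$. It passes through five regimes, as Deng, Hou, Hu and Liu conjectured. The proof adapts the tiling decomposition behind the density Corrádi–Hajnal Theorem of Allen, Böttcher, Hladký and Piguet.

## 1. Introduction

Call a subgraph of an edge-coloured graph *rainbow* if its edges have distinct colours. Erdős, Simonovits and Sós [6] showed that $n$ colours on the edges of $K_n$ force a rainbow triangle, while $n-1$ colours do not. What can be forced when many more colours are used?

One may ask for a larger clique, or for several disjoint copies. Single cliques are well understood [6, 11], and so are disjoint edges [3, 7, 11]. Disjoint triangles are the next case. Write $k\times K_3$ for the union of $k$ vertex-disjoint triangles.

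**Problem 1.** Determine $\mathrm{ar}(n,k)$, the largest number of colours in an edge-colouring of $K_n$ with no rainbow $k\times K_3$.

Yuan and Zhang [15] solved this for fixed $k$ and large $n$. Wu, Zhang, Li and Xiao [14] covered $n\ge 2k^2-k+2$ and $n=3k$. Lu, Luo and Ma then reached a linear range.

**Theorem 2** (Lu, Luo and Ma [10]). *If $k\ge2$ and $n\ge 15k+57$, then*
$$\mathrm{ar}(n,k)=\binom{k-2}{2}+(k-2)(n-k+2)+\Big\lfloor\frac{(n-k+2)^2}{4}\Big\rfloor+1 .$$

This formula does not persist up to $k=n/3$. Liu, Ning and Tian [9] refuted the answer proposed in [14] for the whole range and suggested a replacement. Deng, Hou, Hu and Liu [5] conjectured that, for large $n$, five different constructions are optimal on five consecutive intervals of $k$. They proved this on the first interval, which ends near $k=2n/9$. Theirs is the strongest earlier result we know of.

We solve Problem 1 exactly for all $k$ once $n$ exceeds an absolute constant. Theorem 5 gives the answer and confirms the five regimes.

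Two results on uncoloured graphs lie behind the problem. The first concerns minimum degree.

**Theorem 3** (Corrádi and Hajnal [4]). *Every $N$-vertex graph with minimum degree at least $2N/3$ contains $\lfloor N/3\rfloor$ vertex-disjoint triangles.*

The second is its density version, in which Allen, Böttcher, Hladký and Piguet [1] determined the Turán number $\mathrm{ex}(n,k\times K_3)$ for large $n$ and all $k$. It is easy to see that
$$\mathrm{ex}\big(n,(k-1)\times K_3\big)+1\le \mathrm{ar}(n,k)\le \mathrm{ex}(n,k\times K_3).$$
These bounds differ by a quantity of order $n$. The lower one turns out to be sharp in the first two regimes, but not beyond them. We use the method of [1] rather than its main theorem.

### 1.1. Organisation of the paper

Section 2 presents the extremal colourings and the main theorem, and Section 3 sets up the proof. Section 4 finds the approximate structure of a counterexample. Sections 5 and 6 rule out the possible structures, and Section 7 assembles the proof. An auxiliary lemma is proved in Section 8, and Section 9 lists what remains open. The maximisation needed in Section 4 is in Appendix A.

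## 2. Our result

A *tiling* is a family of vertex-disjoint triangles. It is rainbow if all its edges have distinct colours. Throughout, $2\le k\le n/3$ and
$$s:=n-3k+3 .$$
For disjoint sets $A,X,Y_1,Y_2$, let $E(A,X,Y_1,Y_2)$ be the graph on their union formed by all edges meeting $A$, all edges inside $X$, and all edges between $Y_1$ and $X\cup Y_2$.

**Definition 4** (extremal colourings). In $C_1,\dots,C_4$ each edge of the stated $n$-vertex graph gets its own colour, and all other edges get one *common* colour.

- $C_1$: the graph is $E(A,\emptyset,Y_1,Y_2)$, where $|A|=k-2$ and $|Y_1|,|Y_2|$ differ by at most one.
- $C_2$, defined when $2k-3\le\lceil n/2\rceil$: the graph is $E(\emptyset,X,Y_1,Y_2)$, where $|X|=2k-3$ and $|Y_1|=\lfloor n/2\rfloor$.
- $C_3$: the graph is $E(\emptyset,X,Y_1,\emptyset)$, where $|X|=2k-2$.
- $C_4$, defined when $s\le 3k-3$: the graph is $E(\emptyset,X,Y_1,Y_2)$, where $|Y_1|=|Y_2|=s$.
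- $C_5$: start with a rainbow $K_{3k-1}$. Add the other vertices one at a time, joining each to all earlier vertices in a single new colour.

To our knowledge these are the constructions behind the conjecture of [5], and we claim no credit for them. They use the following numbers of colours:
$$
\begin{aligned}
c_1&=\tbinom{k-2}{2}+(k-2)(n-k+2)+\big\lfloor (n-k+2)^2/4\big\rfloor+1,\\
c_2&=\tbinom{2k-3}{2}+\lfloor n^2/4\rfloor+1,\\
c_3&=\tbinom{2k-2}{2}+(2k-2)(n-2k+2)+1,\\
c_4&=\tbinom{3k-3}{2}+\tbinom{s+1}{2}+1,\\
c_5&=\tbinom{3k-1}{2}+n-3k+1=\tbinom{3k-3}{2}+2n-s-1 .
\end{aligned}
$$
Let $c(n,k)$ be the largest $c_j$ for which $C_j$ is defined.

**Theorem 5.** *There is $n_0$ such that $\mathrm{ar}(n,k)=c(n,k)$ whenever $n\ge n_0$ and $2\le k\le n/3$.*

We first check that none of the colourings contains a rainbow $k\times K_3$. In $C_1,\dots,C_4$, at least $k-1$ triangles of such a tiling would avoid the common colour.

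- In $C_1$ each of these $k-1$ triangles meets $A$, and in $C_2$ each has two vertices in $X$. Both sets are too small.
- In $C_3$ each has two vertices in $X$, and the last triangle also meets $X$. This needs $2k-1$ vertices of $X$.
- In $C_4$ each lies in $X\cup Y_1$, and the last triangle also meets $X\cup Y_1$. This needs $3k-2$ vertices, but $|X\cup Y_1|=3k-3$.

In $C_5$ every rainbow triangle lies in the initial $K_{3k-1}$. Hence $\mathrm{ar}(n,k)\ge c(n,k)$.

Put $\kappa^*:=(5+\sqrt3)/22$. Comparing the $c_j$ gives the following regimes, with endpoints accurate up to $O(1)$.

| colouring | extremal for $k$ between |
|---|---|
| $C_1$ | $2$ and $2n/9$ |
| $C_2$ | $2n/9$ and $(n-\sqrt{2n})/4$ |
| $C_3$ | $(n-\sqrt{2n})/4$ and $\kappa^*n$ |
| $C_4$ | $\kappa^*n$ and $(n-2\sqrt n)/3$ |
| $C_5$ | $(n-2\sqrt n)/3$ and $n/3$ |

## 3. Proof outline and setup

The proof has two stages. First we choose one edge of each colour, as in [6], and find the approximate structure of the resulting graph. Here we follow the plan of [1]. We take a largest tiling, a largest matching outside it, and the remaining independent set. We sort the triangles into classes, bound the number of edges between any two pieces, and maximise the resulting quadratic function.

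Unlike [1], we read the class of a triangle from an optimal fractional cover, which excludes all local improvements at once. Such covers have been used for tiling problems by Hladký, Hu and Piguet [8], among others.

The second stage turns the approximate structure into an exact bound, following the stability method of Simonovits [12]. It uses rotations in the spirit of [1], except that ours may also change which edge represents a colour.

For $0\le\kappa\le1/3$ let $d=d(\kappa):=\min\{\frac12,1-2\kappa\}$ and
$$f_1(\kappa):=\tfrac14+\tfrac12\kappa-\tfrac14\kappa^2,\qquad f_2(\kappa):=2\kappa^2+d(1-d),\qquad f_3(\kappa):=\tfrac92\kappa^2+\tfrac12(1-3\kappa)^2 .$$
Let $f$ equal $f_1$ on $[0,\frac29]$, $f_2$ on $[\frac29,\kappa^*]$ and $f_3$ on $[\kappa^*,\frac13]$. This function is continuous and strictly increasing.

**Setup 6.** Suppose that Theorem 5 fails. Then there is a sequence of colourings of $K_n$, with $n\to\infty$, each using more than $c(n,k)$ colours and having no rainbow $k\times K_3$. Here $k$ depends on $n$. We pass to subsequences freely and assume that $k/n\to\kappa$. Asymptotic notation refers to this sequence and is uniform over vertices.

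Let $G$ consist of one edge of each colour. Then $G$ contains no $k\times K_3$, and
$$e(G)>c(n,k)\ge\big(f(\kappa)-o(1)\big)n^2 .$$

The *weight* of a set of vertices is the sum of the weights of its elements.

**Lemma 7.** *There are a graph $H$ on $V(G)$, weights $w\colon V(G)\to[0,1]$ and a tiling $\mathcal T$ in $H$ such that*

*(a) all but $o(n^2)$ edges of $G$ lie in $H$, and $|\mathcal T|\le k+o(n)$;*

*(b) every triangle of $H$ has weight at least $1$;*

*(c) every triangle of $\mathcal T$ has weight exactly $1$, and every vertex outside $\mathcal T$ has weight $0$.*

*Proof.* It suffices to obtain errors $\varepsilon n^2$ and $\varepsilon n$ in (a) for each fixed $\varepsilon>0$. Apply Szemerédi's Regularity Lemma [13] with a parameter $\varepsilon'$ much smaller than $\varepsilon$. This gives a bounded number $M\ge1/\varepsilon'$ of clusters of equal size $\ell$, covering all but $\varepsilon'n$ vertices. Let $R$ be the graph of $\varepsilon'$-regular pairs of density at least $\varepsilon/2$. All but $\varepsilon n^2/2$ edges of $G$ lie in such pairs.

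Choose non-negative values $\phi(T)$ on the triangles of $R$, summing to at most $1$ at each cluster, with maximum total $\nu$. By linear programming duality there are non-negative weights $w$ on the clusters giving each triangle of $R$ weight at least $1$. By complementary slackness we may take them so that each $T$ with $\phi(T)>0$ has weight exactly $1$, and the values of $\phi$ sum to exactly $1$ at each cluster of positive weight.

Any three sets of size $\varepsilon\ell/2$, one in each cluster of a triangle of $R$, span a triangle of $G$. So we can greedily place $\lfloor(1-\varepsilon/2)\phi(T)\ell\rfloor$ triangles on each $T$, all disjoint. Their number is less than $k$, and so $\nu\ell\le k+\varepsilon n$.

Replace each edge of $R$ by a complete bipartite graph between its clusters, and let vertices inherit the weight of their cluster. In this graph form $\mathcal T$ by taking $\lfloor\phi(T)\ell\rfloor$ copies of each $T$, all disjoint. At most $M^3$ vertices of positive weight remain uncovered. Make these, and the vertices in no cluster, isolated vertices of weight $0$. The resulting graph is $H$. ∎

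**Setup 8.** Fix $H$, $w$ and $\mathcal T$ as in Lemma 7. Let $\mathcal M$ be a maximum matching in $H-V(\mathcal T)$, and let $\mathcal I$ be the set of remaining vertices. Put a triangle of $\mathcal T$ into $\mathcal T_1$, $\mathcal T_2$ or $\mathcal T_3$ according as its heaviest vertex has weight equal to $1$, in $[\frac12,1)$, or less than $\frac12$.

Let $t_1,t_2,t_3,m,i$ be the limits of $|\mathcal T_1|/n$, $|\mathcal T_2|/n$, $|\mathcal T_3|/n$, $|\mathcal M|/n$ and $|\mathcal I|/n$. Put
$$\tau:=t_1+t_2+t_3\le\kappa\qquad\text{and}\qquad\lambda:=2m+i=1-3\tau .$$

The three classes match the extremal colourings. The natural weights on a triangle are $(0,0,1)$ in $C_1$, $(0,\frac12,\frac12)$ in $C_2$ and $C_3$, and $(\frac13,\frac13,\frac13)$ in $C_4$ and $C_5$.

**Definition 9** (rotation). A *rotation* is a rainbow tiling $\mathcal S$ in $K_n$ with at most nine edges outside $G$. Let $G-\mathcal S$ be obtained from $G$ by deleting the vertices of $\mathcal S$ and all edges whose colour occurs on $\mathcal S$. The rotation is *improving* if $G-\mathcal S$ contains $k-|\mathcal S|$ disjoint triangles.

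The graph $G-\mathcal S$ differs from $G-V(\mathcal S)$ in at most nine edges. An improving rotation would give a rainbow $k\times K_3$, so none exists.

## 4. Edges between the parts

**Lemma 10.** *The number of edges of $H$ between two distinct members of the given families is at most the following.*

| | $\mathcal I$ | $\mathcal M$ | $\mathcal T_1$ | $\mathcal T_2$ | $\mathcal T_3$ |
|---|---|---|---|---|---|
| $\mathcal I$ | 0 | 1 | 2 | 2 | 1 |
| $\mathcal M$ | | 2 | 4 | 3 | 3 |
| $\mathcal T_1$ | | | 7 | 6 | 6 |
| $\mathcal T_2$ | | | | 8 | 6 |
| $\mathcal T_3$ | | | | | 9 |

*Moreover, a vertex of $\mathcal I$ sends at most one edge to a triangle of $\mathcal T$ whose three weights are positive.*

*Proof.* The set $\mathcal I$ is independent because $\mathcal M$ is maximum. The other bounds come from Lemma 7(b).

A vertex of weight $0$ is not adjacent to both ends of an edge of weight less than $1$. This applies to the edges of $\mathcal M$, and to the lightest edge of each triangle of $\mathcal T$. It also applies to every edge of a triangle of $\mathcal T$ with three positive weights, and all triangles of $\mathcal T_3$ are of this kind. We obtain the first row, the entry for two edges of $\mathcal M$, and the last assertion.

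A common neighbour of the ends of an edge of weight $0$ must have weight $1$. So such an edge sends at most $4$ edges to a triangle of $\mathcal T_1$, and at most $3$ to any other triangle of $\mathcal T$. This completes the second row. It also gives the third, since a triangle of $\mathcal T_1$ is an edge of weight $0$ plus one vertex.

The lightest edge of a triangle of $\mathcal T_2$ has weight at most $\frac12$. Its ends therefore have no common neighbour in a triangle of $\mathcal T_3$. They are also not both adjacent to the lightest vertex of another triangle of $\mathcal T_2$, which has weight at most $\frac14$. This gives the fourth row, and the last entry is trivial. ∎

For $\mathcal T_3$ we need a better bound. The next lemma adds error terms to an inequality of Allen, Böttcher, Hladký and Piguet [2], and is proved in Section 8. Note that $\binom x2=x(x-1)/2$ is non-negative for every integer $x$.

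**Lemma 11.** *Let $F$ be a graph on $U\,\dot\cup\,Z$ in which no triangle meets $Z$. Then there are disjoint independent sets $S_1,S_2\subseteq U$ and integers $z_1,z_2\ge0$ with $z_1+z_2=|Z|$ such that*
$$e(F)\le\binom{|U|}{2}+\binom{|Z|+1}{2}-\binom{|S_1|-z_1}{2}-\binom{|S_2|-z_2}{2}-\rho ,$$
*where $\rho$ counts the non-adjacent pairs in $U$ contained in neither $S_1$ nor $S_2$.*

By Lemma 7(b), this applies to the subgraph of $H$ with $U=V(\mathcal T_3)$ and $Z=V(\mathcal M)\cup\mathcal I$. We bound the edges of this subgraph by the better of Lemmas 10 and 11, and all other edges by Lemma 10. Suppose that $(t_2'+o(1))n$ triangles of $\mathcal T_2$ have three positive weights. Summing the bounds gives
$$e(H)\le\big(\Phi-it_2'+o(1)\big)n^2,\tag{1}$$
where
$$\Phi:=3\tau^2+\tfrac12t_1^2+t_2^2+\tfrac32t_3^2+2\lambda(t_1+t_2)-mt_2+\min\big\{m(\lambda-m)+(\lambda+m)t_3,\ \tfrac12\lambda^2\big\}.$$

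The following lemma is proved in Appendix A.

**Lemma 12.** *We have $\Phi\le f(\tau)$. If equality holds, then one of the following is true.*

*(i) $t_1=\tau\le\frac29$.*

*(ii) $t_2=\tau\in[\frac29,\kappa^*]$ and $m=\max\{0,\frac12-2\tau\}$.*

*(iii) $t_3=\tau\ge\kappa^*$.*

We can now describe $G$. Two graphs on the same vertex set are *close* if they differ in $o(n^2)$ edges.

**Lemma 13.** *One of the following holds.*

*(S1) $\kappa\le\frac29$, and $G$ is close to some $E(A,\emptyset,Y_1,Y_2)$ with $|Y_1|,|Y_2|=\frac12(1-\kappa)n+o(n)$.*

*(S2) $\frac29\le\kappa\le\kappa^*$, and $G$ is close to some $E(\emptyset,X,Y_1,Y_2)$ with $|X|=2\kappa n+o(n)$ and $|Y_1|=dn+o(n)$.*

*(S3) $\kappa\ge\kappa^*$, and there is a set $U$ of $n-s+o(n)$ vertices with three properties. All but $o(n)$ vertices of $U$ have at most $s+o(n)$ non-neighbours in $U$. All but $o(n)$ vertices outside $U$ have at most $s+o(n)$ neighbours in $U$. Every independent set in $G[U]$ has size at most $s+o(n)$.*

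*Proof.* By Lemma 7(a), (1) and Lemma 12,
$$f(\kappa)\le\Phi-it_2'\le f(\tau)\le f(\kappa).$$
So $\tau=\kappa$, $it_2'=0$, and equality holds in Lemma 12. Also $e(H)=(f(\kappa)+o(1))n^2$, and hence $H$ is close to $G$. We treat the three cases of Lemma 12 in turn.

In case (i), let $A$ be the set of vertices of weight $1$ and $Z$ the set of vertices of weight $0$. Then $|A|=\kappa n+o(n)$ and $|Z|=(1-\kappa)n+o(n)$, and $H[Z]$ is triangle-free. We have
$$f_1(\kappa)=\tfrac12\kappa^2+\kappa(1-\kappa)+\tfrac14(1-\kappa)^2 .$$
By Mantel's Theorem, all but $o(n^2)$ pairs meeting $A$ are therefore edges, and $H[Z]$ has $|Z|^2/4-o(n^2)$ edges. The Erdős–Simonovits Stability Theorem [12] states that such a triangle-free graph is close to a balanced complete bipartite graph. This gives (S1).

In case (ii) we have $i=\min\{\kappa,1-3\kappa\}>0$, so $t_2'=0$. Discard the $o(n)$ vertices lying in $\mathcal T_1$ or in a triangle of $\mathcal T$ with three positive weights. The rest splits into a set $X$ of $2\kappa n+o(n)$ vertices with weights in $(0,1)$ and a set $Z$ of vertices of weight $0$. No remaining triangle has two vertices in $Z$, so every neighbourhood in $Z$ is independent.

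Let $Y_1$ be a largest neighbourhood in $Z$ of a vertex of $X\cup Z$. Put $D:=|Y_1|$ and $Y_2:=Z\setminus Y_1$. Since $Y_1$ is independent,
$$e(H[X\cup Z])=e(X)-e(Y_2)+\sum_{v\in X\cup Y_2}|N(v)\cap Z|\le\binom{|X|}{2}+D(n-D).$$
As $D\le(1-2\kappa)n+o(n)$, the right-hand side is at most $(f_2(\kappa)+o(1))n^2$. So every estimate is tight up to $o(n^2)$. Thus $D=dn+o(n)$, the set $X$ misses $o(n^2)$ edges, and $e(Y_2)=o(n^2)$. Moreover, all but $o(n)$ vertices of $X\cup Y_2$ have $D-o(n)$ neighbours in $Z$.

It follows that only $o(n^2)$ edges between $Y_1$ and $Y_2$ are missing. Hence any independent subset of $Z$ meets one of $Y_1,Y_2$ in $o(n)$ vertices. Since $|Y_2|\le n/18+o(n)$ and $D\ge n/3$, all but $o(n)$ vertices of $X$ have $o(n)$ neighbours in $Y_2$ and $D-o(n)$ in $Y_1$. This gives (S2).

In case (iii), take $U=V(\mathcal T_3)$ and $Z=V(\mathcal M)\cup\mathcal I$. These cover all but $o(n)$ vertices, so the three error terms in Lemma 11 are $o(n^2)$. Thus $Y:=S_1\cup S_2$ has size $s+o(n)$. In both $H$ and $G$, all but $o(n^2)$ pairs of $U$ not contained in $Y$ are edges. This gives the first property in (S3). It also shows that an independent subset of $U$, in either graph, has $o(n)$ vertices outside $Y$, which gives the third. The second follows because vertices of $Z$ have independent neighbourhoods in $H[U]$. ∎

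## 5. Rotations through an independent set

From now on, neighbourhoods and degrees refer to $G$.

**Lemma 14.** *If (S1) or (S2) holds, then $e(G)\le c(n,k)$ for large $n$.*

*Proof.* Let $E^*$ be the graph given by (S1) or (S2). In each of its parts of linear size, keep the vertices whose neighbourhoods in $G$ and $E^*$ differ in $o(n)$ vertices. This gives *cores* $A^0,X^0,Y_1^0,Y_2^0$ covering all but $o(n)$ vertices, where a part of size $o(n)$ has an empty core. Thus $X^0=\emptyset$ in (S1), and $A^0=\emptyset$ in (S2). Also $Y_2^0=\emptyset$ exactly when $\kappa\ge\frac14$.

Fix $0<\eta\le10^{-3}$ such that each non-empty core has at least $7\eta n$ vertices. A vertex *sees* a core if it has at least $\eta n$ neighbours in it. We partition $V(G)$ afresh:

- $A$ consists of the vertices that see $Y_1^0$ and $Y_2^0$;
- $X$ consists of those that see $Y_1^0$ and $X^0$, but not $Y_2^0$;
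- $Y_2$ consists of those that see $Y_1^0$, but neither $X^0$ nor $Y_2^0$;
- $Y_1$ consists of those that do not see $Y_1^0$.

Each part contains its core. In (S1) we have $X=\emptyset$, and if $\kappa\ge\frac14$ then $A=\emptyset$.

Let $E:=E(A,X,Y_1,Y_2)$, and call the non-adjacent pairs of $E$ *extra*. Every vertex lies in at most $3\eta n$ extra edges of $G$. Call a vertex *bad* if it misses at least $3\eta n$ of its $E$-neighbours in the cores, and *good* otherwise. Core vertices are good, so the missing edges at bad vertices are at least as numerous as the extra edges at bad vertices. If $J$ denotes the graph of extra edges of $G$ between good vertices, then
$$e(G)\le e(E)+e(J).\tag{2}$$

Give the vertices of $A$ value $1$, those of $X$ value $\frac12$, and all others value $0$. The total value is
$$W:=|A|+\tfrac12|X|=k+o(n).$$
The *gain* of a tiling is its number of triangles minus the total value of its vertices.

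**Claim 14.1.** *Every rotation $\mathcal S$ with at most $\eta n/10$ triangles satisfies $W+\mathrm{gain}(\mathcal S)<k$.*

*Proof.* Let $A'$ and $X'$ be what remains of $A$ and $X$ in $G-\mathcal S$. We build a tiling there, starting with the $o(n)$ non-core vertices of $A'\cup X'$. Cover each such vertex of $A'$ using an edge between $Y_1^0$ and $Y_2^0$, and each such vertex of $X'$ using an edge between $Y_1^0$ and $X^0$. This can be done greedily. The vertex has at least $\eta n/2$ unused neighbours in both relevant cores, and each vertex of one core misses only $o(n)$ vertices of the other.

In (S1), cover the rest of $A'$ in the same way. There is room because $|Y_1^0|$ and $|Y_2^0|$ exceed $|A|$ by at least $n/6-o(n)$.

In (S2), each remaining vertex of $X'$ misses only $o(n)$ of the others, so Dirac's Theorem gives a matching covering all but at most one of them. Extend its edges greedily to triangles using $Y_1^0$. There is room because $|Y_1^0|-|X|/2\ge 0.08n$.

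Together with $\mathcal S$, this gives
$$|\mathcal S|+|A'|+\lfloor|X'|/2\rfloor=\lfloor W+\mathrm{gain}(\mathcal S)\rfloor$$
triangles. Since $\mathcal S$ is not improving, this number is less than $k$. □

Let $\gamma:=1$ in (S1) and $\gamma:=\frac12$ in (S2).

**Claim 14.2.** *The following hold.*

*(a) Any $j\le3$ disjoint extra pairs of good vertices with distinct colours extend to a rotation of gain at least $\gamma j$. In particular, $W+\gamma<k$.*

*(b) $e(J)\le12\eta n(k-W)$.*

*(c) If $W+2\gamma\ge k$, then $e(J)\le1$.*

*Proof.* An extra pair of good vertices has at least $\eta n$ common neighbours in a suitable core. For a pair in $X\cup Y_2$ we use $Y_1^0$. For a pair in $Y_1$ we use $Y_2^0$ if it is non-empty, and $X^0$ otherwise. Each such common neighbour completes the pair to a triangle of gain at least $\gamma$.

For (a), choose distinct common neighbours outside the given pairs, avoiding the ends of the edges of $G$ that have the colours of those pairs. The resulting tiling is rainbow. A single pair in $Y_1^0$ gives $W+\gamma<k$ by Claim 14.1.

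Similarly, a matching of $j\le\eta n/10$ edges in $J$ extends to a tiling in $G$ of gain at least $j/2$. By Claim 14.1, $j<2(k-W)=o(n)$. So every matching in $J$ has fewer than $2(k-W)$ edges. Since $J$ has maximum degree at most $3\eta n$, (b) follows.

For (c), suppose that $J$ has two edges. Choose a pair in $Y_1^0$ disjoint from both. Its colour differs from the colour of at least one of them. So (a) gives a rotation of gain at least $2\gamma$, contradicting Claim 14.1. □

We now count edges. Let
$$p(a):=\binom a2+a(n-a)+\Big\lfloor\frac{(n-a)^2}{4}\Big\rfloor,$$
so that $p(a)-p(a-1)=\lfloor(n-a)/2\rfloor$.

*Case 1: (S1) holds.* Here $W=|A|\le k-2$ by Claim 14.2(a), and $e(E)\le p(W)$. If $W=k-2$, then (2) and Claim 14.2(c) give $e(G)\le p(k-2)+1=c_1$. If $W=k-2-j$ with $j\ge1$, then Claim 14.2(b) gives
$$e(G)\le p(k-2)-jn/3+12\eta n(j+2)<c_1 .$$

*Case 2: (S2) holds.* Let
$$q(x):=\binom x2+\max_{0\le y\le n-x}y(n-y),$$
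where $y$ ranges over integers. The difference $q(x)-q(x-1)$ equals $x-1$ for $x\le\lceil n/2\rceil$, and equals $n-x$ otherwise. So it is at least $n/3$ when $x=2\kappa n+o(n)$. If $2k-3\le\lceil n/2\rceil$ then $q(2k-3)+1=c_2$, and otherwise $q(2k-3)+1\le q(2k-2)+1=c_3$. Thus
$$q(2k-3)+1\le c(n,k).\tag{3}$$

We also have $e(E)\le q(2W)$. This is immediate if $A=\emptyset$. Otherwise $\kappa<\frac14$, so $2W\le n/2$, and since $|X|\ge n/4$,
$$e(E)\le\binom{|X|}{2}+p(|A|)\le\binom{|X|}{2}+\frac{|A|n}{2}+\Big\lfloor\frac{n^2}{4}\Big\rfloor\le\binom{|X|+2|A|}{2}+\Big\lfloor\frac{n^2}{4}\Big\rfloor=q(2W).$$

By Claim 14.2(a), $2W\le2k-2$. If $2W=2k-3-j$ with $j\ge1$, then
$$e(G)\le q(2k-3)-jn/3+6\eta n(j+3)<c(n,k).$$
So assume that $2W\in\{2k-3,2k-2\}$.

Call a pair $vv'\subseteq Y_1^0$ *free* if it is disjoint from the edge of $G$ that has its colour. Any ten vertices of $Y_1^0$ contain a free pair. To see this, split them into five pairs. By Claims 14.1 and 14.2(a), these pairs have at most two colours, and the corresponding edges of $G$ meet at most four of them. Consequently each $z\in Y_2$ has a free pair $vv'$ in its neighbourhood, avoiding any bounded set of vertices we prescribe. The triangle $zvv'$ is then rainbow and has gain $1$.

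Suppose that $2W=2k-2$. Claim 14.1 forbids such a triangle, so $Y_2=\emptyset$ and hence $A=\emptyset$. Therefore $e(E)=c_3-1$, and Claim 14.2(c) gives $e(G)\le c_3$.

Suppose next that $2W=2k-3$ and $|Y_2|\ge5$. If $J$ has two edges, choose a triangle $zvv'$ as above that is disjoint from both. One of the two edges has a colour different from that of $vv'$. Extend it, as in Claim 14.2(a), to a second triangle of gain at least $\frac12$, disjoint from the first and sharing no colour with it. The total gain is at least $\frac32$, contradicting Claim 14.1. So $e(J)\le1$, and (2) and (3) give $e(G)\le c(n,k)$.

Finally, suppose that $2W=2k-3$ and $|Y_2|\le4$. Then $\kappa\ge\frac14$, so $A=\emptyset$ and $|X|=2k-3$. Hence
$$c_3-e(E)=2k+(|Y_2|-1)(4k-n)+O(1)\ge n/3 .$$
Since $e(J)\le18\eta n$, we obtain $e(G)<c_3$. ∎

## 6. Rotations around a large clique

We use the following observation from [6]. Suppose that no rainbow triangle consists of a vertex $v$ and two vertices of a set $S\not\ni v$. Then

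$$\text{at most one colour on the edges from } v \text{ to } S \text{ is absent inside } S.\tag{4}$$

Indeed, two such colours would give a rainbow triangle. In particular, a non-empty set $S$ containing no rainbow triangle spans at most $|S|-1$ colours.

**Lemma 15.** *If (S3) holds, then $e(G)\le c(n,k)$ for large $n$.*

*Proof.* Since $1-3\kappa^*<0.082$, we have $s\le0.083n$, and $C_4$ is defined. Let $\eta:=10^{-3}$. Let $B^0$ consist of the vertices of $U$ with at most $s+o(n)$ non-neighbours in $U$, as in (S3). Let $O$ be the set of vertices with fewer than $s+\eta n$ neighbours in $B^0$, and let $B:=V(G)\setminus O$. By (S3), we have $B^0\subseteq B$ and $|B\setminus B^0|=o(n)$, and
$$|O|=s+j,\qquad |B|=3k-3-j$$
for some integer $j=o(n)$. Each vertex of $O$ has at most $s+2\eta n$ neighbours in $B$, and degree at most $2s+2\eta n$.

**Claim 15.1.** *Every rotation covers at most $j+2$ vertices of $O$.*

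*Proof.* Suppose that $\mathcal S$ covers more. By discarding triangles we may assume that $|\mathcal S|\le\max\{0,j+3\}=o(n)$.

In $G-\mathcal S$, cover the vertices of $B\setminus B^0$ one at a time by triangles with two vertices in $B^0$. At each step the vertex has at least $s+\eta n/2$ unused neighbours in $B^0$, even after excluding the ends of the deleted edges. By (S3), these neighbours span an edge.

The unused part of $B^0$ now has minimum degree at least $n-2s-o(n)>2n/3$. By Theorem 3, it has a tiling missing at most two vertices. At most $s-3$ vertices of $O$ are uncovered, so in total we have covered at least $n-s+1=3k-2$ vertices. This requires at least $k$ triangles, so $\mathcal S$ is improving, a contradiction. □

The empty rotation shows that $j\ge-2$. We distinguish four cases.

*Case 1: $j=-2$.* No rainbow triangle meets $O$. Add the vertices of $O$ to $B$ one at a time. By (4), each adds at most one colour. So
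$$e(G)\le\binom{3k-1}{2}+s-2=c_5 .$$

*Case 2: $j=-1$.* No rainbow triangle has two or more vertices in $O$. By (4), the set $O$ spans at most $s-2$ colours, and each vertex of $B$ sends at most one further colour to $O$. So
$$e(G)\le\binom{3k-2}{2}+(3k-2)+(s-2)=c_5 .$$

*Case 3: $j\ge1$.* Take a maximal tiling in $G$ all of whose triangles meet $O$. By Claim 15.1, it covers $b\le j+2\le3j$ vertices of $O$. It also covers at most $2b$ vertices of $B$. After its removal, no triangle of $G$ meets the remaining $z:=s+j-b$ vertices of $O$. Apply Lemma 11 to what remains, and add the edges at the removed vertices. This gives
$$e(G)\le\binom{3k-3-j}{2}+\binom{z+1}{2}+2bz+b(2s+2\eta n).$$
Therefore
$$
\begin{aligned}
e(G)-c_4&\le-j(n-s)+(j-b)s+2bs+b(2s+2\eta n)+o(jn)\\
&=-j(n-2s)+b(3s+2\eta n)+o(jn)\\
&\le-j\big(n-11s-6\eta n-o(n)\big)<0 .
\end{aligned}
$$

*Case 4: $j=0$.* There is no rainbow triangle inside $O$, so $O$ spans at most $s-1$ colours. Delete the edges of these colours from $G$ to obtain $G^-$. A *cherry* is a path $vuv'$ in $G^-$ with $v,v'\in O$ and $u\in B$. Adding the edge $vv'$ closes it to a rainbow triangle.

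Suppose that there are four vertex-disjoint cherries. If two had closing edges of different colours, they would form a rotation covering four vertices of $O$. So all four closing edges have the same colour. Let $g$ be the edge of $G$ with this colour.

Any triangle of $G-g$ is vertex-disjoint from one of the four cherries, and forms a rotation together with that closed cherry. By Claim 15.1, the triangle cannot meet $O$. Applying Lemma 11 to $G-g$ gives
$$e(G)\le\binom{3k-3}{2}+\binom{s+1}{2}+1=c_4 .$$

Otherwise, a maximal family of disjoint cherries covers at most six vertices of $O$ and at most three of $B$. Every uncovered vertex of $B$ has at most one $G^-$-neighbour among the uncovered vertices of $O$. Hence
$$
\begin{aligned}
e(G)&\le\binom{3k-3}{2}+(s-1)+(n-s)+3s+6(s+2\eta n)\\
&=c_5-(n-10s-12\eta n)<c_5 . \qquad\text{∎}
\end{aligned}
$$

## 7. Proof of Theorem 5

The lower bound was checked in Section 2. If the upper bound failed for infinitely many $n$, Setup 6 would give a sequence of graphs with $e(G)>c(n,k)$. By Lemma 13, a subsequence satisfies (S1), (S2) or (S3). In the first two cases Lemma 14 gives $e(G)\le c(n,k)$ for large $n$, and in the third Lemma 15 does. This contradiction proves the theorem. ∎

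## 8. Graphs with no triangle through a given set

The argument below follows Erdős's maximum-degree proof of Turán's Theorem.

*Proof of Lemma 11.* If $Z=\emptyset$, take $S_1=S_2=\emptyset$. Otherwise, let $v$ have the largest degree among the vertices of $Z$. Put
$$S_1:=N(v)\cap U,\qquad Z_2:=N(v)\cap Z,\qquad Z_1:=Z\setminus Z_2 ,$$
and let $z_1:=|Z_1|$ and $z_2:=|Z_2|$. The set $S_1\cup Z_2$ is independent. Let $S_2$ be a largest neighbourhood in $U$ of a vertex of $Z_2$, or $\emptyset$ if $Z_2=\emptyset$. Then $S_2$ is independent and disjoint from $S_1$.

At most $z_1(z_2+|S_1|)$ edges meet $Z_1$, and at most $z_2|S_2|$ further edges meet $Z_2$. Therefore
$$e(F)\le\binom{|U|}{2}-\rho+z_1z_2+\sum_{j=1}^2\Big(z_j|S_j|-\binom{|S_j|}{2}\Big).$$
The lemma now follows from the identities
$$zx-\binom x2=\binom{z+1}{2}-\binom{x-z}{2}\qquad\text{and}\qquad z_1z_2+\binom{z_1+1}{2}+\binom{z_2+1}{2}=\binom{|Z|+1}{2}.\qquad\text{∎}$$

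## 9. Concluding remarks

**Small values of $n$.** Our proof uses the Regularity Lemma and gives no useful value of $n_0$. We do not know whether Theorem 5 has exceptions for small $n$.

**Stability.** Sections 4 and 8 make no use of the colouring. Lemma 13 therefore describes every sequence of $k\times K_3$-free graphs with $(f(\kappa)-o(1))n^2$ edges, along a subsequence. It supplies a form of stability for the theorem of [1] across the whole range of $k$.

**Larger cliques.** We have not treated rainbow $k\times K_r$ for $r\ge4$. Lemma 7 extends directly, but the classes of tiles and the extremal colourings become more numerous.

## References

[1] P. Allen, J. Böttcher, J. Hladký and D. Piguet, *A density Corrádi–Hajnal theorem*, Canad. J. Math. 67 (2015).

[2] P. Allen, J. Böttcher, J. Hladký and D. Piguet, *Turánnical hypergraphs*, Random Structures Algorithms 42 (2013).

[3] H. Chen, X. Li and J. Tu, *Complete solution for the rainbow numbers of matchings*, Discrete Math. 309 (2009).

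[4] K. Corrádi and A. Hajnal, *On the maximal number of independent circuits in a graph*, Acta Math. Acad. Sci. Hungar. 14 (1963).

[5] J. Deng, J. Hou, C. Hu and X. Liu, *Toward a rainbow Corrádi–Hajnal theorem I*, preprint, 2025.

[6] P. Erdős, M. Simonovits and V. T. Sós, *Anti-Ramsey theorems*, in Infinite and Finite Sets, North-Holland, 1975.

[7] R. Haas and M. Young, *The anti-Ramsey number of perfect matching*, Discrete Math. 312 (2012).

[8] J. Hladký, P. Hu and D. Piguet, *Komlós's tiling theorem via graphon covers*, J. Graph Theory 90 (2019).

[9] X. Liu, B. Ning and Y. Tian, *Two conjectures on vertex-disjoint rainbow triangles*, preprint, 2025.

[10] H. Lu, X. Luo and X. Ma, *New bounds on the anti-Ramsey number of independent triangles*, preprint, 2025.

[11] I. Schiermeyer, *Rainbow numbers for matchings and complete graphs*, Discrete Math. 286 (2004).

[12] M. Simonovits, *A method for solving extremal problems in graph theory, stability problems*, in Theory of Graphs (Tihany, 1966), Academic Press, 1968.

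[13] E. Szemerédi, *Regular partitions of graphs*, in Problèmes combinatoires et théorie des graphes, CNRS, 1978.

[14] F. Wu, S. Zhang, B. Li and J. Xiao, *Anti-Ramsey numbers for vertex-disjoint triangles*, Discrete Math. 346 (2023).

[15] L.-T. Yuan and X.-D. Zhang, *Anti-Ramsey numbers of graphs with some decomposition family sequences*, preprint, 2019.

## Appendix A. Maximisations

We first compare $f_1$, $f_2$ and $f_3$.

- On $[0,\frac14]$ we have $f_2(\tau)-f_1(\tau)=\frac94\tau(\tau-\frac29)$.
- On $[\frac14,\frac13]$ this difference equals $\frac32\tau-\frac74\tau^2-\frac14$, which is positive.
- We always have $f_2(\tau)\ge2\tau-2\tau^2$, with equality for $\tau\ge\frac14$.
- The difference $f_3(\tau)-(2\tau-2\tau^2)=11\tau^2-5\tau+\frac12$ has roots $(5\pm\sqrt3)/22$.

It follows that $f_1,f_2\le f$ on $[0,\frac13]$ and $f_3\le f$ on $[\frac15,\frac13]$. Equality holds only on the intervals in the definition of $f$, except that $f_2(0)=f(0)$.

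*Proof of Lemma 12.* Write $\Phi=3\tau^2+2\lambda\tau+\Psi$, where
$$\Psi=\tfrac12t_1^2+t_2^2-mt_2+\tfrac32t_3^2-2\lambda t_3+\min\big\{m(\lambda-m)+(\lambda+m)t_3,\ \tfrac12\lambda^2\big\}.$$

*Case 1: $t_3<\lambda/2$.* Since $m\le\lambda/2$, we have $t_3(\frac32t_3-\lambda+m)\le\frac12t_3^2$, with strict inequality if $t_3>0$. Using the first term of the minimum and $t_1^2+t_3^2\le(\tau-t_2)^2$, we obtain
$$\Psi\le\tfrac12(\tau-t_2)^2+t_2^2-mt_2+m(\lambda-m),$$
with equality only if $t_3=0$. The right-hand side is strictly convex in $t_2$, so its maximum on $[0,\tau]$ is attained only at an endpoint.

At $t_2=0$ it gives
$$\Phi\le\tfrac72\tau^2+2\lambda\tau+\tfrac14\lambda^2=f_1(\tau).$$
At $t_2=\tau$ it gives
$$\Phi\le2\tau-2\tau^2+m(1-4\tau-m)\le f_2(\tau),$$
where the last step is an equality only for $m=\max\{0,\frac12-2\tau\}$. So $\Phi\le f(\tau)$, and equality forces (i) or (ii).

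*Case 2: $t_3\ge\lambda/2$.* Then $\tau\ge\frac15$. The second term of the minimum gives
$$\Psi\le(\tau-t_3)^2+\tfrac32t_3^2-2\lambda t_3+\tfrac12\lambda^2 .$$
The right-hand side is strictly convex in $t_3\in[\lambda/2,\tau]$. At $t_3=\tau$ it gives $\Phi\le f_3(\tau)$.

At $t_3=\lambda/2$ it equals $(\tau-\lambda/2)^2-\lambda^2/8\le\tau^2$, which gives $\Phi\le2\tau-2\tau^2\le f_2(\tau)$. This bound is strict if $\lambda>0$. If $\lambda=0$, then $\tau=\frac13$ and $f_2(\tau)<f(\tau)$. So this endpoint never attains $f(\tau)$. Hence $\Phi\le f(\tau)$, and equality forces (iii). ∎
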